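\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
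\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Optimal Integral Representation Stability for Homotopy Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral homotopy groups of two families of monoids form finitely generated $\FI$-modules: the pointed homotopy automorphisms of iterated wedge sums of a simply connected finite complex, and the boundary relative homotopy automorphisms of iterated connected sums of a simply connected manifold. We find optimal bounds on their generation degrees, and we compute the weights of their rationalizations. This strengthens both main theorems of Lindell and Saleh.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

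For a pointed space $X$ and a finite set $S$, write $X_S=\bigvee^S X$. For a closed oriented $d$-manifold $M$, write $M_S=\#^SM\smallsetminus\mathring D^d$. A pointed self-equivalence of $X_S$, or a self-equivalence of $M_S$ fixing the boundary, extends by the identity when summands are added. Lindell and Saleh \cite{LS} used this to make the groups $\pi_k(\aut_*(X_S))$ and $\pi_k(\aut_\partial(M_S))$, $k\ge1$, into $\FI$-modules, that is, functors on finite sets and injections.

They proved that the \emph{rationalizations} of these modules are finitely generated when $X$ is a simply connected finite complex and $M$ is simply connected. By \cite{CEF}, this amounts to representation stability in the sense of \cite{CF}. Their bounds on weight and stability degree are $k+D$ and $k+D+1$ for wedge sums, where $D$ is the top degree of $H_*(X;\Q)$, and $k+d-2$ and $k+d-1$ for connected sums.

Here we prove finite generation over $\Z$ and determine the best possible bounds. The terminology is recalled in Section \ref{sec:fi}. We begin with wedge sums.

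\begin{thmx}\label{thmA}
Let $X$ be a simply connected pointed space of the homotopy type of a finite CW-complex. Let $k,r\ge1$ and $D>r$, and put $g=1+\lfloor (k+D-1)/r\rfloor$.
\begin{itemize}
\item[(a)] The functor $S\mapsto\pi_k(\aut_*(X_S))$ is a finitely generated $\FI^\#$-module over $\Z$. If $X$ is $r$-connected and equivalent to a complex of dimension $\le D$, it is generated in degree $\le g$.
\item[(b)] If $\tilde H_*(X;\Q)$ is concentrated in degrees $r+1,\dots,D$, the rationalization has weight and stability degree $\le g$. The weight equals $g$ whenever $H_{r+1}(X;\Q)\neq0$, $H_D(X;\Q)\ne0$ and $r$ divides $k+D-1$.
\end{itemize}
\end{thmx}

Connected sums are harder, because the integral homotopy groups need not be $\FI^\#$-modules. An $r$-connected closed manifold of dimension $d<2r+2$ is a homotopy sphere, and then all the groups vanish, so we exclude this case.

\begin{thmx}\label{thmB}
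Let $M$ be a closed, oriented, $r$-connected $d$-manifold, with $r\ge1$ and $d\ge 2r+2$. Let $k\ge1$, and put $j=\lfloor (k+d-2)/r\rfloor\ge2$.
\begin{itemize}
\item[(a)] The $\FI$-module $S\mapsto\pi_k(\aut_\partial(M_S))$ is finitely generated over $\Z$, and all its structure maps are injective. It is generated in degree
\[
\le j\quad\text{if } j\ge4,\qquad\qquad \le j+1\quad\text{if } j=2,3,
\]
and presented in degree $\le\max(j,\lceil j/2\rceil+3)$.
\item[(b)] Its rationalization extends to an $\FI^\#$-module of weight and stability degree $\le j$. It is thus uniformly representation stable for $n\ge 2j$.
\item[(c)] The bound on the generation degree is attained for every value of $j$. The exceptional bounds are attained for $k=1$ by $\mathbb{HP}^2$ (where $j=2$) and $\mathbb{CP}^2$ (where $j=3$).
\end{itemize}
\end{thmx}

In particular, for $N=\max(j,\lceil j/2\rceil+3)$ and every $S$, we have
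\[
\pi_k(\aut_\partial(M_S))\cong\colim_{T\subseteq S,\ |T|\le N}\pi_k(\aut_\partial(M_T)).
\]
The stable range $2j$ is optimal for $j\ge3$ (Remark \ref{rmk:range}). The presentation bound is optimal for $j\neq4,5$ (Remark \ref{rmk:pres}); we do not know whether it is for these two values.

Rationally, we can replace the bound by a formula for each individual manifold. For a simply connected space $X$ and an integer $N$, let $\ell_X(N)$ be the largest $m\ge0$ for which one can write
\[
N=p_1+\dots+p_m\qquad\text{with }\pi_{p_a+1}(X)\otimes\Q\ne0\text{ for all }a.
\]
Put $\ell_X(N)=-\infty$ if there is no such expression.

\begin{thmx}\label{thmC}
Let $M$ be a closed, oriented, simply connected manifold of dimension $d\ge4$, let $M_1=M\smallsetminus\mathring D^d$, and let $k\ge1$. The weight of $S\mapsto\pi_k(\aut_\partial(M_S))\otimes\Q$ equals $\ell_{M_1}(k+d-2)$ if this number is at least $2$. Otherwise the weight is at most $1$.
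\end{thmx}

For example, the weight bound of \cite{LS} is attained exactly when $b_2(M)>0$. Theorem \ref{thm:wedgeweight} is the corresponding formula for wedge sums. Simple connectivity cannot be dropped: finite generation fails for $S^1\vee S^{d-1}$ and for $S^1\times S^{d-1}$ (Proposition \ref{prop:pi1}).

\begin{rmk}
Kupers and Miller \cite{KM} studied representation stability for homotopy groups of configuration spaces, and noted that Hilton's theorem gives integral finite generation in the Euclidean case. Gu\`es \cite{Gues} obtained linear integral ranges for configuration spaces. For wedges of spheres, $\FI^\#$-structures on the homotopy groups of the homotopy automorphisms are used by Miller, Patzt and Petersen \cite{MPP}. Theorem \ref{thmA}(a) carries this line of argument over to general complexes. Buryak \cite{Bur} proves rational generation bounds for spaces of links and, as we do, reads them off after forgetting the symmetric group actions. Our rational arguments rest on the models of Tanr\'e \cite{Tan} and of Berglund and Madsen \cite{BM}.

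Theorem \ref{thmB} has two further ingredients. First, restriction to the boundary is natural for \emph{all} maps of finite sets, although it is not natural for partial injections. Second, Poincar\'e duality shows that its cokernel is generated in about half the expected degree.
\end{rmk}

\subsection{Structure of the paper}
Section \ref{sec:fi} contains the algebra, and Section \ref{sec:htpy} the homotopy theory. Theorem \ref{thmA} is proved in Section \ref{sec:wedge}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:conn}, which ends with the examples.

\section{Representation stability, FI-modules and FA-modules}\label{sec:fi}

\subsection{Conventions}
Manifolds are smooth, and spaces are replaced by CW-complexes when necessary. Homotopy groups of monoids are based at the identity, and $k\ge1$ throughout. We write $\mathbf n=\{1,\dots,n\}$. The categories $\FI$, $\FI^\#$ and $\FA$ have finite sets as objects. Their morphisms are, respectively, injections, partially defined injections and all maps. A module over one of them is a functor to abelian groups. Weight and stability degree are as in \cite[\S3]{CEF}.

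\subsection{$\FI$-homology}
Let $\cV$ be an $\FI$-module and $S$ a finite set. Form the total complex of the cube $T\mapsto\cV(T)$, $T\subseteq S$, with $\cV(T)$ in degree $|S\smallsetminus T|$. Its homology is the $\FI$-homology $H^{\FI}_p(\cV)(S)$ of \cite{CE}. Short exact sequences of modules give long exact sequences in $\FI$-homology. Put
\[
t_p(\cV)=\sup\{|S| : H_p^{\FI}(\cV)(S)\neq0\}.
\]
Then $t_0(\cV)$ is the generation degree. We say that $\cV$ is \emph{presented in degree} $\le N$ if $t_0(\cV),t_1(\cV)\le N$. This is equivalent to $\cV(S)=\colim_{T\subseteq S,|T|\le N}\cV(T)$ for all $S$ \cite[Theorem C]{CE}.

Let $\cV'(S)=\cV(S\sqcup\{0\})$ be the shift of $\cV$. The complex of $\cV$ at $S\sqcup\{0\}$ is the cone of the map from the complex of $\cV$ at $S$ to that of $\cV'$ at $S$. This gives Gan's exact sequence \cite{Gan}
\begin{equation}\label{eq:gan}
H^{\FI}_p(\cV')(S)\to H^{\FI}_p(\cV)(S\sqcup\{0\})\to H^{\FI}_{p-1}(\cV)(S)\to H^{\FI}_{p-1}(\cV')(S).
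\end{equation}

\subsection{$\FI^\#$-modules}\label{sub:sharp}
For an $\FI^\#$-module $\cV$, let $\cV[T]\subseteq\cV(T)$ be the common kernel of the projections to the proper subsets of $T$. The functor $\cV\mapsto\cV[T]$ is exact, and $\cV(S)=\bigoplus_{T\subseteq S}\cV[T]$ \cite[Theorem 4.1.5]{CEF}. It follows that $H_0^{\FI}(\cV)(T)\cong\cV[T]$ and that $H_p^{\FI}(\cV)=0$ for $p>0$.

A nonzero finitely generated $\FI^\#$-module $\cV$ over $\Q$ is projective as an $\FI$-module. It has weight $t_0(\cV)$ and stability degree $\le t_0(\cV)$, and it is uniformly representation stable for $n\ge2t_0(\cV)$ \cite[\S3.2 and Corollary 4.1.8]{CEF}. Since
\begin{equation}\label{eq:dim}
\dim\cV(\mathbf n)=\sum_m\binom nm\dim\cV[\mathbf m],
\end{equation}
the dimensions of the spaces $\cV(\mathbf n)$ determine those of the spaces $\cV[\mathbf m]$, and hence the weight.

\subsection{$\FA$-modules}
For the general theory of these, see \cite{WG,Pow}. We need only two observations.

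\begin{lemma}\label{lem:FA}
Let $\cV$ be an $\FA$-module. Injections with nonempty source induce injections on $\cV$. The shift $\cV'$ is an $\FI^\#$-module, and $t_p(\cV)\le t_0(\cV)+p$ for all $p$.
\end{lemma}

\begin{proof}
An injection with nonempty source has a left inverse in $\FA$. A partial injection from $S$ to $T$ extends to a map $S\sqcup\{0\}\to T\sqcup\{0\}$, by sending all remaining points to $0$. This makes $\cV'$ an $\FI^\#$-module. So the first term of \eqref{eq:gan} vanishes for $p\ge1$, which gives $t_p(\cV)\le t_{p-1}(\cV)+1$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\rho\colon\cA\to\cB$ be a map of $\FA$-modules, with kernel $\cK$ and cokernel $\cC$. Suppose that the $\FI$-modules underlying $\cA$ and $\cB$ extend to $\FI^\#$-modules, not necessarily compatibly with $\rho$. Then
\[
t_0(\cK)\le\max(t_0(\cA),\,t_0(\cC)+2)\qquad\text{and}\qquad t_1(\cK)\le t_0(\cC)+3.
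\]
\end{lemma}

\begin{proof}
The higher $\FI$-homology of $\cA$ and $\cB$ vanishes. The long exact sequences for $\cK\to\cA\to\im\rho$ and $\im\rho\to\cB\to\cC$ therefore give $H_1^{\FI}(\cK)\cong H_3^{\FI}(\cC)$ and an exact sequence $H_2^{\FI}(\cC)\to H_0^{\FI}(\cK)\to H_0^{\FI}(\cA)$. Now apply Lemma \ref{lem:FA} to $\cC$.
\end{proof}

\section{Homotopy theory for homotopy automorphisms}\label{sec:htpy}

\subsection{Whitehead products}
Let $X$ be an $r$-connected pointed space, $r\ge1$, and write $\iota_s\colon X\to X_S$ for the inclusions. A partially defined map of finite sets induces a map of wedge sums, which collapses the summands on which it is undefined. Hence $\cB_i(S)=\pi_i(X_S)$, for $i\ge2$, is both an $\FA$-module and an $\FI^\#$-module.

Put $G=\Omega X$, and let $\ev_s\colon\Sigma G\to X_S$ be the evaluation map followed by $\iota_s$. Generalized Whitehead products will be the adjoints of Samelson products. A word $w=(s_1,\dots,s_m)$ in $S$, with repetitions allowed, determines a map
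\[
[w]=[\ev_{s_1},[\ev_{s_2},\dots,[\ev_{s_{m-1}},\ev_{s_m}]\dots]]\colon\Sigma G^{\wedge m}\to X_S,
\]
whose source is $mr$-connected. Let $L_m(S)\subseteq\pi_i(X_S)$ be the sum of the images of $[w]_*$ over all words of length $m$.

\begin{prop}\label{prop:words}
We have $\pi_i(X_S)=\sum_{m\ge1}L_m(S)$, and $L_m(S)=0$ for $i\le mr$. In particular, $\cB_i[T]=0$ for $i\le|T|r$.
\end{prop}

\begin{proof}
Only the first assertion needs proof. Ganea's splitting $\Omega(Y\vee Z)\simeq\Omega Y\times\Omega Z\times\Omega(\Omega Y*\Omega Z)$ is natural \cite{Ganea}. So if $\Omega f$ and $\Omega f'$ have right homotopy inverses, then so does $\Omega(f\vee f')$. Put $E=\Sigma G$. The evaluation $E\to X$ has a right inverse after looping, and therefore $\pi_i(E_S)\to\pi_i(X_S)$ is onto. It thus suffices to prove the assertion for $E_S$, with the inclusions $E\to E_S$ in place of the maps $\ev_s$.

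Let $\cQ(S)=\pi_i(E_S)/\sum_mL_m(S)$. This is functorial for all partially defined maps. By the Hilton--Milnor theorem, $\cQ[T]=0$ for $|T|$ large. Suppose that $\cQ\ne0$. Choose $T$ of maximal size with $\cQ[T]\neq0$, and choose $t\in T$. By Gray's form of the Hilton--Milnor theorem \cite{Gray}, \cite[\S4.3]{Nei},
\[
\pi_i(E_T)=\pi_i(E_{T\smallsetminus t})\oplus\pi_i\Big(\bigvee\nolimits_w\Sigma G^{\wedge|w|}\Big).
\]
Here $w$ runs over the words which end in $t$ and contain no other $t$, and the wedge maps to $E_T$ by the $[w]$. Apply the Hilton--Milnor theorem to this wedge. We find that $\cQ(T)$ is generated by the image of $\cQ(T\smallsetminus t)$ and by classes $v\circ u$, where $u$ is a map from $S^i$ and $v$ is an iterated Whitehead product of inclusions in which $t$ occurs at least twice.

If $v$ omits an element of $T$, then $v\circ u$ comes from a proper subset. Otherwise, rename one occurrence of $t$ as a new element $t'$, to get a product $v'$. The class $v'\circ u$ is killed by the projections to all proper subsets of $T\sqcup\{t'\}$. So it vanishes in $\cQ$, by the maximality of $T$. Folding $t'$ onto $t$ shows that $v\circ u$ vanishes in $\cQ$ too. Hence $\cQ[T]\cong H_0^{\FI}(\cQ)(T)=0$, a contradiction.
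\end{proof}

\subsection{Restriction to the boundary}\label{sub:dual}
In this subsection $X=M_1$, with $M$ as in Theorem \ref{thmB}. The base point lies on the boundary, and $\omega\colon S^{d-1}\to X$ is the inclusion of the boundary. By Poincar\'e duality, $H_q(X)=0$ for $q\ge d-r$, and $H_{d-r-1}(X)$ is free. So $X$ is $r$-connected and equivalent to a complex of dimension $\le d-r-1$ \cite[Proposition 4C.1]{Hat}.

For a pointed map $\phi\colon X\to Y$, restriction along $\omega$ gives a homomorphism
\[
\rho_\phi\colon\pi_k(\map_*(X,Y),\phi)\to\pi_k(\map_*(S^{d-1},Y),\phi\omega)\cong\pi_{k+d-1}(Y).
\]
The isomorphism is translation in the loop space $\Omega^{d-1}Y$. Equivalently, it takes the difference class with the constant family. The map $\rho_\phi$ is natural in $Y$.

\begin{prop}\label{prop:dual}
Let $P$ be a $c$-connected pointed space, $c\ge1$, and let $\iota\colon X\to X\vee P$ be the inclusion. If $i=k+d-1\le2c+r$, then
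\[
\ker\big(\pi_i(X\vee P)\to\pi_i(X)\big)\subseteq\im\rho_\iota+\pi_i(P).
\]
\end{prop}

\begin{proof}
The projection $X\vee P\to X$ is equivalent to the fibration with section whose fibre over $x$ is $P\wedge\mathrm{Path}(*,x)_+$. The fibre over the base point is $F=P\wedge(\Omega X)_+$, which contains $P$ as a retract. The kernel in the statement is $\pi_i(F)$.

For $A\subseteq Y\subseteq X$, let $\Gamma(Y,A)$ be the space of sections over $Y$ which are trivial on $A$. Let $\Gamma^{\st}(Y,A)$ be the corresponding spectrum of sections of the fibrewise suspension spectrum. Restriction to the boundary gives a commutative diagram with exact lower row:
\[
\begin{array}{ccccc}
\pi_k\Gamma(X,*)&\xrightarrow{\ \rho_\iota\ }&\pi_i(F)\\
\downarrow&&\downarrow\\
\pi_k\Gamma^{\st}(X,*)&\longrightarrow&\pi_i^{\st}(F)&\xrightarrow{\ \partial\ }&\pi_{k-1}\Gamma^{\st}(X,\partial X).
\end{array}
\]
The map $F\to\Omega^\infty\Sigma^\infty F$ is $(2c+1)$-connected, and $X$ has homotopy dimension $\le d-r-1$. So the map of section spaces is $(2c+r+2-d)$-connected, and the left vertical arrow is onto.

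We claim that $\partial$ restricts to an isomorphism on $\pi_i^{\st}(P)$. More precisely, we claim that
\[
\Sigma^{-d}\Sigma^\infty P\to\Sigma^{-d}\Sigma^\infty F\to\Gamma^{\st}(X,\partial X)
\]
is an equivalence. Taking sections over a finite complex commutes with smashing with $P$, so for this claim we may take $P=S^0$. Poincar\'e duality for parametrized spectra \cite[Chapter 18]{MS} identifies the sections of a parametrized spectrum $\mathcal E$ relative to $\partial X$ with the homotopy colimit over $X$ of $\mathcal E\wedge S^{-TX}$. In our case this is a Thom spectrum of rank $-d$ over the contractible path space, so it is $S^{-d}$. The composite above is thus a self-map of $S^{-d}$. Map the coefficients to the constant system $H\Z$. This takes the composite to the coboundary of a generator of $H^{d-1}(\partial X;\Z)$, which generates $H^d(X,\partial X;\Z)\cong\Z$. So the degree is $\pm1$, and the claim follows.

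Now let $z\in\pi_i(F)$. By the claim and the diagram, there is $a\in\pi_k\Gamma(X,*)$ such that the stabilization of $z-\rho_\iota(a)$ lies in $\pi_i^{\st}(P)$. The pair $(F,P)$ and the quotient $F/P=P\wedge\Omega X$ are $(c+r)$-connected. For $i\le2c+r$, the Blakers--Massey and Freudenthal theorems therefore give
\[
\pi_i(F,P)\cong\pi_i(F/P)\cong\pi_i^{\st}(F/P).
\]
Hence $z-\rho_\iota(a)\in\pi_i(P)$.
\end{proof}

\subsection{Derivations of Lie models}\label{sub:lie}
Let $X$ be a simply connected finite complex, and write $\ell=\ell_X$. Let $\LL$ be the minimal Quillen model of $X$. As a graded Lie algebra it is free on $H=s^{-1}\tilde H_*(X;\Q)$. Let $U$ be its enveloping algebra, which is the tensor algebra on $H$, and let $\bar U$ be the augmentation ideal. Since $H_*(U)$ is the enveloping algebra of $H_*(\LL)=\pi_{*+1}(X)\otimes\Q$,
\begin{equation}\label{eq:degrees}
H_N(\bar U)\ne0\ \Longrightarrow\ \ell(N)\ge1.
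\end{equation}
Note also that $\ell(N+N')\ge\ell(N)+\ell(N')$.

For a dg $\LL$-module $I$, consider the complex of derivations $\Der(\LL,I)\cong\Hom_U(\bar U,I)$. As a graded vector space it is $\Hom(H,I)$. Viewing $U$ as a left module, put
\[
\cD=H_*(\Der(\LL,U)).
\]

The free product $\LL_S$ of copies of $\LL$ indexed by $S$ is a model for $X_S$. As a complex it splits as $\bigoplus_{T\subseteq S}\LL[T]$, where $\LL[T]$ is spanned by the brackets of generators involving exactly the copies in $T$. For $s\in T$, the complex $I_{s,T}=\LL[T]\oplus\LL[T\smallsetminus s]$ is a module over the $s$-th copy of $\LL$. We obtain a splitting of complexes
\begin{equation}\label{eq:der}
\Der(\LL_S)=\bigoplus_{T\subseteq S}\Der[T],\qquad\text{where }\Der[T]=\bigoplus_{s\in T}\Der(\LL,I_{s,T}).
\end{equation}
A cycle $y\in I_{s,T}$ defines a map of dg modules $\mu_y\colon U\to I_{s,T}$, $u\mapsto\ad(u)y$, of degree $|y|$.

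\begin{prop}\label{prop:der}
Let $T=\{s,t_1,\dots,t_m\}$ have $m+1\ge2$ elements.
\begin{itemize}
\item[(a)] If $H_k(\Der(\LL,I_{s,T}))\ne0$, there is $q$ with $\cD_{-q}\ne0$ and $\ell(k+q)\ge m$.
\item[(b)] For $1\le a\le m$, let $x_a$ be a homogeneous cycle in the $t_a$-th copy of $\LL$ with nonzero homology class. Put $y=[x_1,[x_2,\dots,x_m]]$. Then $\mu_y$ induces an injection $\cD\to H_*(\Der(\LL,I_{s,T}))$.
\end{itemize}
\end{prop}

\begin{proof}
Let $J$ be the span of those monomials in the enveloping algebra of $\LL_T$ which involve all of $t_1,\dots,t_m$. Let the $s$-th copy of $\LL$ act on $J$ by the adjoint action. The symmetrization isomorphism of the Poincar\'e--Birkhoff--Witt theorem exhibits $I_{s,T}$ as a retract of the dg module $J$.

Let $W\subseteq J$ be spanned by the monomials which neither begin nor end in the $s$-th copy. Grouping adjacent letters from the same copy shows that $W$ is a direct sum of complexes $\bar U^{\otimes p}$ with $p\ge m$. It also shows that multiplication identifies $J$ with $U\otimes W\otimes U$. The map
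\[
U\otimes(W\otimes U)\to J,\qquad u\otimes v\mapsto\ad(u)v,
\]
agrees with multiplication up to terms with a shorter left factor. So it is an isomorphism of dg modules, where $U$ acts on the first factor of the source. As $H$ is finite dimensional, we get
\[
H_*(\Der(\LL,J))\cong\cD\otimes H_*(W)\otimes H_*(U).
\]
Together with \eqref{eq:degrees}, this proves (a).

In (b), the element $y$ lies in $W$. Its component in the summand indexed by $(t_1,\dots,t_m)$ is $x_1\otimes\dots\otimes x_m$, so $[y]\neq0$ in $H_*(W)$. The map $\cD\to H_*(\Der(\LL,J))$ induced by $\mu_y$ sends $\theta$ to $\theta\otimes[y]\otimes1$, up to sign, and is therefore injective.
\end{proof}

\section{Homotopy automorphisms of wedge sums}\label{sec:wedge}

Let $X$ be a simply connected finite complex. A pointed map out of a wedge is a family of pointed maps out of the summands, so
\[
\cA_k(S):=\pi_k(\aut_*(X_S))=\bigoplus_{s\in S}\pi_k(\map_*(X,X_S),\iota_s).
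\]
The summands are abelian even for $k=1$, because the left-hand side is. Let $f$ be a partially defined map of finite sets. Let it send the $s$-th summand to the $f(s)$-th summand by postcomposition, or to zero if $f(s)$ is undefined. This makes $\cA_k$ both an $\FA$-module and an $\FI^\#$-module. Injections act by extension by the identity, so the underlying $\FI$-module is that of \cite{LS}.

\begin{thm}\label{thm:wedgeweight}
Let $\lambda=1+\sup\{\ell_X(k+q):\cD_{-q}\ne0\}$. The weight of $\cA_k\otimes\Q$ equals $\lambda$ if $\lambda\ge2$, and is at most $1$ otherwise.
\end{thm}

\begin{proof}
By \cite[VII.4]{Tan}, we have $\cA_k(S)\otimes\Q\cong H_k(\Der(\LL_S))$. Comparing \eqref{eq:dim} with \eqref{eq:der} shows that $\cA_k[T]\otimes\Q$ and $H_k(\Der[T])$ have the same dimension. By Proposition \ref{prop:der}(a), they vanish for $|T|>\max(\lambda,1)$. If $\lambda\ge2$, they are nonzero for $|T|=\lambda$, by Proposition \ref{prop:der}(b).
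\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) Let $X$ be $r$-connected, with one $0$-cell and of dimension $\le D$. Fix $s\in T$. For $u\in T\smallsetminus s$, let $\epsilon_u$ be the self-map of $X_T$ which collapses the $u$-th summand. These maps are commuting idempotents, and $\epsilon_u\iota_s=\iota_s$. The group $\cA_k[T]$ is the sum over $s$ of the common kernels of the $\epsilon_u$ on $\pi_k(\map_*(X,X_T),\iota_s)$.

If $Y\cup e^q$ and $Y$ are subcomplexes of $X$, there is an exact sequence of groups
\[
\pi_{k+q}(X_T)\to\pi_k(\map_*(Y\cup e^q,X_T),\iota_s)\to\pi_k(\map_*(Y,X_T),\iota_s),
\]
compatible with the $\epsilon_u$. Passing to the kernel of an idempotent endomorphism $\epsilon$ preserves exactness, even for nonabelian groups: if $h$ maps to an element of $\ker\epsilon$, then $h\,\epsilon(h)^{-1}\in\ker\epsilon$ has the same image.

The common kernel on the left-hand group is $\cB_{k+q}[T]\oplus\cB_{k+q}[T\smallsetminus s]$. By Proposition \ref{prop:words}, it vanishes if $k+q\le(|T|-1)r$. Induction over the cells gives $\cA_k[T]=0$ for $k+D\le(|T|-1)r$, that is, for $|T|>g$. The same exact sequences and Serre's finiteness theorem show that each group $\cA_k(S)$ is finitely generated. Since every $X$ satisfies our assumptions for $r=1$ and some $D$, the module $\cA_k$ is always finitely generated.

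(b) Here $H$ lies in degrees $r,\dots,D-1$. So $\ell_X(N)\le N/r$, and $\cD_{-q}=0$ for $q>D-1$. This gives $\lambda\le g$. If $H_{r+1}(X;\Q)\ne0$ and $r$ divides $k+D-1$, then $\ell_X(k+D-1)=g-1$. If $H_D(X;\Q)\neq0$, then $\Hom(H_{D-1},\Q\cdot1)$ is the nonzero bottom degree of $\Der(\LL,U)$. By minimality all boundaries take values in $\bar U$, so $\cD_{-(D-1)}\ne0$. Under both conditions, therefore, $\lambda=g\ge2$. Now apply Theorem \ref{thm:wedgeweight} and \S\ref{sub:sharp}.
\end{proof}

\section{Homotopy automorphisms of connected sums}\label{sec:conn}

Let $M$, $r$, $d$, $k$ and $j$ be as in Theorem \ref{thmB}, and put $X=M_1$. There is an equivalence $M_S\simeq X_S$ under which the inclusion of the boundary becomes $\sum_s\iota_s\omega$.

Write $\cV_k(S)=\pi_k(\aut_\partial(M_S))$. We use the $\FI$-module structure of \cite[\S5.1]{LS}. Its maps are composites of stabilization maps and conjugations by diffeomorphisms fixing the boundary. So each of them is extension by the identity along an orientation preserving embedding $M_S\to M_T$. This embedding is homotopic to the corresponding inclusion of wedge summands, and $\cV_k\to\cA_k$ is a map of $\FI$-modules.

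\subsection{The integral $\FI$-module}
Restriction to the boundary is a fibration, and it gives an exact sequence
\[
\cA_{k+1}(S)\xrightarrow{\ \rho\ }\cB_{k+d}(S)\longrightarrow\cV_k(S)\longrightarrow\cA_k(S)\xrightarrow{\ \rho\ }\cB_{k+d-1}(S),
\]
where $\rho((a_s)_s)=\sum_s\rho_{\iota_s}(a_s)$. Since $\rho_\phi$ is natural in the target of $\phi$, the map $\rho$ is a map of $\FA$-modules.

The connecting map sends $z\in\pi_{k+d}(M_S)$ to the constant family $I^k\times M_S\to M_S$, altered by $z$ on a small $(k+d)$-disk in the interior. As $M_S$ is simply connected, the position of the disk does not matter. So the connecting map commutes with extension by the identity along orientation preserving embeddings.

Let $\cK_k$ and $\cC_k$ be the kernel and cokernel of $\rho\colon\cA_k\to\cB_{k+d-1}$. They are $\FA$-modules, and we have an exact sequence of $\FI$-modules
\begin{equation}\label{eq:ses}
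0\to\cC_{k+1}\to\cV_k\to\cK_k\to0.
\end{equation}
Theorem \ref{thmA}(a), with $D=d-r-1$, gives $t_0(\cA_k)\le j$. The cokernel satisfies a much better bound.

\begin{prop}\label{prop:coker}
We have $t_0(\cC_k)\le\lceil j/2\rceil$.
\end{prop}

\begin{proof}
Put $i=k+d-1$, and let $m>\lceil j/2\rceil$. Then $m\ge2$ and $i\le(j+1)r\le(2m-1)r$. We show that
\begin{equation}\label{eq:shorten}
L_m(S)\subseteq\im\rho+L_{m-1}(S).
\end{equation}
Let $w=(s,w')$ be a word of length $m$, and put $P=\Sigma G^{\wedge(m-1)}$. Then $[w]$ is the composite
\[
\Sigma G^{\wedge m}\xrightarrow{[\ev,\,\iota_P]}X\vee P\xrightarrow{(\iota_s,\,[w'])}X_S.
\]
The first map becomes null after projection to $X$. The space $P$ is $c$-connected for $c=(m-1)r$, and $i\le2c+r$. By Proposition \ref{prop:dual}, the image of the first map on $\pi_i$ lies in $\im\rho_\iota+\pi_i(P)$. The second map carries this subgroup into $\im\rho_{\iota_s}+\im[w']_*$. This proves \eqref{eq:shorten}.

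By Proposition \ref{prop:words} and descending induction, $\cC_k(S)$ is generated by the images of the $L_m(S)$ with $m\le\lceil j/2\rceil$. A word of length $m$ involves at most $m$ elements of $S$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Replacing $k$ by $k+1$ increases $j$ by at most one. So Proposition \ref{prop:coker} and Lemma \ref{lem:FA} give
\begin{equation}\label{eq:C}
t_0(\cC_{k+1})\le\lceil(j+1)/2\rceil\le j,\qquad t_1(\cC_{k+1})\le\lceil j/2\rceil+2.
\end{equation}
Proposition \ref{prop:coker} and Lemma \ref{lem:kernel} give
\[
t_0(\cK_k)\le\max(j,\lceil j/2\rceil+2),\qquad t_1(\cK_k)\le\lceil j/2\rceil+3.
\]
By \eqref{eq:ses}, these last two bounds hold for $\cV_k$ as well. The number $\max(j,\lceil j/2\rceil+2)$ is $j+1$ for $j=2,3$, and is $j$ for $j\ge4$. The groups $\cV_k(S)$ are finitely generated, by \eqref{eq:ses} and Serre's theorem, so $\cV_k$ is finitely generated.

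By Lemma \ref{lem:FA}, an injection with nonempty source acts injectively on both outer terms of \eqref{eq:ses}, and hence on $\cV_k$. Finally, $\cV_k(\varnothing)=0$.
\end{proof}

\subsection{Rational representation stability}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
We first show that $\rho\otimes\Q$ is a map of $\FI^\#$-modules. Let $p$ be the projection of $S$ to a subset $T$, and let $a$ lie in the $s$-th summand of $\cA_k(S)$. If $s\in T$, then $p$ commutes with $\rho$ on $a$, by naturality.

If $s\notin T$, then $p$ sends $a$ to zero in $\cA_k(T)$. On the other hand, postcomposing $a$ with $X_S\to X_T$ gives a map $b\colon\Sigma^kX\to X_T$, and $p_*\rho(a)=b\circ\Sigma^k\omega$. The adjoint $S^{d-1}\to\Omega\Sigma X$ of $\Sigma\omega$ is zero on reduced homology, because it factors through $X$ and $H_{d-1}(X)=0$. The rational Hurewicz map of a loop space is injective, so $\Sigma\omega$ has finite order. Thus $p_*\rho(a)$ is torsion, as required.

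It follows that $\cK_k\otimes\Q$ and $\cC_{k+1}\otimes\Q$ are $\FI^\#$-modules. The first is projective, so \eqref{eq:ses} splits rationally. The first is generated in degree $\le j$ because it is an $\FI^\#$-submodule of $\cA_k\otimes\Q$, and the second is so by \eqref{eq:C}. Now apply \S\ref{sub:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use the notation of \S\ref{sub:lie}. By a theorem of Stasheff \cite{Sta}, the minimal model can be chosen so that $\omega$ is represented, up to sign, by the cycle $\frac12\sum_a[\alpha_a^\#,\alpha_a]$ of degree $d-2$. Here $\{\alpha_a\}$ and $\{\alpha_a^\#\}$ are bases of $H$ which are dual under the intersection form. We denote this cycle by $\omega$ too, and its copies in $\LL_S$ by $\omega_s$. By \cite[Theorem 3.12]{BM}, the space $\cV_k(S)\otimes\Q$ is isomorphic to the $k$-th homology of the kernel of
\[
e\colon\Der(\LL_S)\to\LL_S,\qquad\theta\mapsto\theta\Big(\sum\nolimits_s\omega_s\Big).
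\]

In $U$ we have $\omega=\sum_a\pm\alpha_a^\#\alpha_a$. So a derivation $\theta$ with values in any module satisfies $\theta(\omega)=\sum_a\pm\alpha_a^\#\cdot\theta(\alpha_a)$. This has two consequences. First, $e$ maps $\Der[T]$ into $\LL[T]$. By Theorem \ref{thmB}(b) and \eqref{eq:dim}, the space $\cV_k[T]\otimes\Q$ therefore has the same dimension as the $k$-th homology of the kernel of $e_T\colon\Der[T]\to\LL[T]$. Second, evaluation at $\omega$ is an isomorphism of complexes
\begin{equation}\label{eq:PD}
\Der(\LL,U)\xrightarrow{\ \cong\ }H\otimes U=\bar U
\end{equation}
of degree $d-2$. For $x\in\LL\subset\bar U$, let $\theta_x$ be the preimage of $x$.

Let $|T|\ge2$. If $x$ lies in the $s$-th copy of $\LL$ and $y\in I_{s,T}$, then $\theta_{x,y}=\mu_y\circ\theta_x$ lies in $\Der(\LL,I_{s,T})$, and $e_T(\theta_{x,y})=[x,y]$. Such brackets span $\LL[T]$, so $e_T$ is onto. If $x$ and $y$ are cycles, then so is $\theta_{x,y}$. The Lie algebra $H_*(\LL_T)$ is the free product of the copies of $H_*(\LL)$, by the K\"unneth theorem applied to enveloping algebras. So brackets $[x,y]$ of such cycles span $H_*(\LL[T])$, and $e_T$ is also onto on homology. We conclude that
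\[
\dim\big(\cV_k[T]\otimes\Q\big)=\dim\ker\big(H_k(\Der[T])\to H_{k+d-2}(\LL[T])\big).
\]

Suppose that this dimension is positive. Proposition \ref{prop:der}(a) gives $q$ with $\cD_{-q}\ne0$ and $\ell(k+q)\ge|T|-1$. By \eqref{eq:PD} and \eqref{eq:degrees}, we have $\ell(d-2-q)\ge1$. Hence $\ell(k+d-2)\ge|T|$, which proves the upper bound on the weight.

Conversely, let $m=\ell(k+d-2)\ge2$ and $T=\mathbf m$. Choose homogeneous cycles $x_s$ in the $s$-th copy of $\LL$, nonzero in homology, whose degrees add up to $k+d-2$. Put $y_1=[x_2,[x_3,\dots,x_m]]$. By the Jacobi identity, $[x_1,y_1]$ is a linear combination of right-normed brackets ending in $x_1$. So we can write
\[
[x_1,y_1]=\sum_{s\ge2}[x_s,y_s],
\]
where $y_s$ is a linear combination of brackets of the $x_t$ with $t\ne s$, each used once. The cycle $\theta_{x_1,y_1}-\sum_{s\ge2}\theta_{x_s,y_s}$ has degree $k$ and is killed by $e_T$. Its component in $\Der(\LL,I_{1,T})$ is nonzero in homology, by \eqref{eq:PD} and Proposition \ref{prop:der}(b). Thus $\cV_k[\mathbf m]\otimes\Q\ne0$.
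\end{proof}

\begin{rmk}\label{rmk:range}
The stable range $2j$ cannot be lowered for $j\ge3$. Choose $M$ and $k$ with $H_{r+1}(M;\Q)\ne0$ and $k+d-2=jr$. By Theorem \ref{thmC}, the weight is $j$. By \eqref{eq:C}, $t_0(\cC_{k+1})<j$, so $\cW=\cK_k\otimes\Q$ satisfies $\cW[\mathbf j]\ne0$.

Replacing $M$ by $\#^jM$ replaces $\cW$ by $\cW^+(S)=\cW(S\times\mathbf j)$. The space $\cW^+[\mathbf j]$ contains the summands $\cW[R]$, where $R\subset\mathbf j\times\mathbf j$ runs over the graphs of permutations. The group $\Sigma_j$ permutes these freely, so $\cW^+[\mathbf j]$ contains a trivial representation. By Pieri's rule, the irreducible representation with partition $(n-j,j)$ occurs in $\cW^+(\mathbf n)$ for every $n\ge2j$. It does not exist for $n<2j$.
\end{rmk}

\subsection{Optimality of the integral bound}
We use two formulas of Barcus and Barratt \cite{BB}. Let $\omega\colon S^{2m-1}\to S^m$ have Hopf invariant $\pm1$, and let $\phi\in\pi_m(Y)$. For $y\in\pi_{m+1}(Y)\cong\pi_1(\map_*(S^m,Y),\phi)$, we have
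\begin{equation}\label{eq:BB1}
\rho_\phi(y)=y\circ\Sigma\omega\pm[y,\phi],
\end{equation}
with a sign independent of $y$ and $\phi$. For $\alpha,\beta\in\pi_2(Y)$, we have
\begin{equation}\label{eq:BB2}
[\alpha\circ\eta,\beta]=[\alpha,\beta]\circ\eta\pm[[\alpha,\beta],\alpha].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}(c)]
For $j\ge4$, take $M=S^2\times S^2$, $r=1$ and $k=j-2$. By Theorem \ref{thmC}, even the rationalization has generation degree $j$. The same holds for every $M$ with $H_{r+1}(M;\Q)\ne0$ when $r$ divides $k+d-2$.

For the two remaining values, it suffices to show that the quotient $\cK_1$ of $\cV_1$ is not generated in degree $\le j$. We describe homotopy groups of wedges of spheres by Hilton's theorem. We write $Z_p(S)$ for the $\FI$-module of mod $2$ simplicial $p$-cycles in the simplex with vertex set $S$. For $p\geq1$, it vanishes when $|S|\le p+1$.

\emph{The case $M=\mathbb{HP}^2$.} Here $X=S^4$, $r=3$ and $j=2$. The group $\cA_1(S)$ consists of matrices $(a_{st})$ over $\F_2$, where $a_{st}$ is the coefficient of $\iota_t\eta_4$ in the $s$-th summand. By \eqref{eq:BB1}, the corresponding basis element is sent by $\rho$ to $\iota_t\eta_4\nu_5+[\iota_t,\iota_s]\eta_7$. In $\pi_8(S^4)$ we have
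\[
\eta_4\nu_5=(\Sigma\nu')\eta_7=[\mathrm{id},\mathrm{id}]\eta_7\ne0,
\]
by \cite[(5.8), (5.9) and Proposition 5.8]{Toda}. So the diagonal entries contribute nothing to $\rho$, and $\cK_1(S)$ consists of the symmetric matrices with $\sum_{s\ne t}a_{st}=0$ for every $t$. The off-diagonal entries define a surjection $\cK_1\to Z_1$. As $Z_1$ vanishes on sets of size $\le2$ but not on $\mathbf 3$, we get $t_0(\cK_1)\ge3$.

\emph{The case $M=\mathbb{CP}^2$.} Here $X=S^2$, $r=1$ and $j=3$. The group $\pi_3(X_S)$ is free on the classes $\iota_t\eta$ and the classes $[\iota_s,\iota_t]=[\iota_t,\iota_s]$ with $s\ne t$. Put $x_{st}=[\iota_s,\iota_t]\eta$. Then
\[
\cB_4[\{s,t\}]=\Z/2\cdot x_{st}\oplus\Z\cdot[[\iota_s,\iota_t],\iota_s]\oplus\Z\cdot[[\iota_s,\iota_t],\iota_t].
\]
The group $\cB_4[\{s,t,u\}]$ is generated by the three triple products, with the single relation that their sum is zero.

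For $a\in\cA_1(S)$ and distinct $s,t,u$, let $a_{u;st}\in\Z$ be the coefficient of $[\iota_s,\iota_t]$ in the $u$-th summand. Suppose that $\rho(a)=0$. By \eqref{eq:BB1}, the vanishing of the component in $\cB_4[\{s,t,u\}]$ says that $a_{u;st}=a_{s;tu}=a_{t;us}$. Call this common value $c_{stu}$.

Let $\psi_{st}\colon\cB_4(S)\to\F_2$ be the projection to $\cB_4[\{s,t\}]$, followed by the sum of the three coordinates. We evaluate $\psi_{st}\circ\rho$ on basis elements of $\cA_1(S)$, using \eqref{eq:BB1} and \eqref{eq:BB2}:
\begin{itemize}
\item $[\iota_s,\iota_t]$ in a summand $u\notin\{s,t\}$ contributes only $x_{st}$, and so has value $1$;
\item $[\iota_s,\iota_t]$ in summand $s$ or $t$, $\iota_t\eta$ in summand $s$, and $\iota_s\eta$ in summand $t$ each contribute $x_{st}$ plus or minus one triple product, and so have value $0$;
\item no other basis element contributes to $\cB_4[\{s,t\}]$.
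\end{itemize}
Hence $\sum_uc_{stu}\equiv0\pmod2$ for all $s\ne t$. In other words, $a\mapsto(c_{stu})$ defines a map of $\FI$-modules $\cK_1\to Z_2$.

Now let $S=\mathbf 4$. Define $a$ by setting $a_{u;st}=1$ for all distinct $s,t,u$, with all other coefficients zero. In $\rho(a)$, each $x_{st}$ occurs twice and the triple products cancel, so $a\in\cK_1(S)$. Its image in $Z_2(S)$ is the boundary of the tetrahedron, which is nonzero. As $Z_2$ vanishes on sets of size $\le3$, we get $t_0(\cK_1)\ge4$.
\end{proof}

The second computation is related to Cochran and Habegger's determination of the self-equivalences of simply connected $4$-manifolds \cite{CH}, in which $\ker w_2\subseteq H_2(M;\F_2)$ appears. For connected sums of $\mathbb{CP}^2$, this kernel is the module of reduced $0$-cycles.

\begin{rmk}\label{rmk:pres}
The shift $\cV_k'$ is always generated in degree $\le j$. Indeed, shifting does not increase the generation degree, so $t_0(\cA_k')\le j$ and $t_0(\cC_{k+1}')\le j$. Moreover $\cK_k'$ is an $\FI^\#$-submodule of $\cA_k'$, by Lemma \ref{lem:FA}. In the two examples above we have $t_0(\cV_1)=j+1$, so \eqref{eq:gan} gives $t_1(\cV_1)\ge j+2$. Thus these modules do not extend to $\FI^\#$-modules, and they attain the presentation bound of Theorem \ref{thmB}. For $j\ge6$, that bound equals the optimal generation bound.
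\end{rmk}

\subsection{The fundamental group}
The $\FI$-modules $\cA_k$ and $\cV_k$ are defined without any connectivity assumption when $d\ge3$ \cite[\S5.1]{LS}, and the image of $\cV_k\to\cA_k$ is still $\cK_k=\ker\rho$.

\begin{prop}\label{prop:pi1}
Let $d\ge3$ and $M=S^1\times S^{d-1}$, so that $X=M_1\simeq S^1\vee S^{d-1}$. Let $k=d-2$. Then neither $\cA_k$ nor $\cV_k$ is generated in finite degree.
\end{prop}

\begin{proof}
The group $\pi_1(X_S)$ is free on generators $\gamma_s$, and $\pi_{d-1}(X_S)$ is a free $\Z[\pi_1]$-module on generators $\beta_s$. We choose them so that $\omega_s=\beta_s-\gamma_s\beta_s$. An element of the $s$-th summand of $\cA_k(S)$ is a pair $(y_s,z_s)\in\pi_{d-1}(X_S)\oplus\pi_{2d-3}(X_S)$. Here $y_s$ is regarded as a family of loops near $\gamma_s$ by right translation. Letting this family act on $\beta_s$ produces a Whitehead product, so
\[
\rho_{\iota_s}(y_s,z_s)=z_s-\gamma_sz_s\pm[y_s,\gamma_s\beta_s].
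\]

Let $s\ne u$ be elements of $S$, and let $h$ be the product of all the generators $\gamma_t$ in some order. Put $y_s=h\gamma_u\beta_u$ and $y_u=\pm h^{-1}\gamma_s\beta_s$, and let the other $y_t$ be zero. For the right choice of sign, the two Whitehead products add up to an element of the form $\xi-h^{-1}\xi$. Such an element is a sum of terms $z_t-\gamma_tz_t$. So the $z_t$ can be chosen to give an element of $\cK_k(S)$.

The word $h\gamma_u$ involves every generator. Hence this element is not in the span of the images of the $\cA_k(T)$ with $T\subsetneq S$. It follows that $H_0^{\FI}(\cA_k)(S)$ and $H_0^{\FI}(\cK_k)(S)$ are nonzero whenever $|S|\ge2$. Since $\cK_k$ is a quotient of $\cV_k$, this finishes the proof.
\end{proof}

\end{document}
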